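\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Cv}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The optimal rate of convergence for linear statistics\\ in random tournament ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

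\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the self-adjoint matrix with entries $\pm i$ that records a uniformly random regular tournament on $N$ vertices. Joyner and Smilansky proved that polynomial linear statistics of $H$ are asymptotically Gaussian, with error $O(N^{-1/2})$ against twice differentiable observables, and asked whether the error is $O(N^{-1})$. We show that it is. The bound $O(N^{-1})$ holds jointly for any finite non-degenerate family of smooth test functions, both uniformly over convex sets and in the Wasserstein distance, with no logarithmic loss. It also holds for unconstrained tournaments. In both ensembles we show that this rate cannot be improved.
\end{abstract}

\section{Introduction}

A linear statistic of a self-adjoint random matrix $W$ is the sum $\Tr f(W)$ of a test function over its eigenvalues. In the classical ensembles it has Gaussian fluctuations of order one, and the Chebyshev polynomials diagonalise the limiting covariance \cite{Joh}. There is a dynamical explanation. Under a natural reversible motion of the matrix, the Chebyshev traces move almost like independent Ornstein--Uhlenbeck processes, and Stein's method turns this into a rate of convergence.

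For $\beta$-ensembles this approach was developed by Lambert, Ledoux and Webb \cite{LLW}, and sharp total variation rates were obtained by Angst, Herry, Malicet and Poly \cite{AHMP}. Both works use the explicit joint density of the eigenvalues. For real and complex Wigner matrices, Bao and He \cite{BH} proved a Kolmogorov bound $O(N^{-1+\epsilon})$ for $C^5$ test functions, once the contribution of the diagonal is removed. Under further assumptions they gave a lower bound $N^{-1-\epsilon}$, using the third moment. Higher cumulants of the resolvent trace were recently computed in \cite{EK}. These results rely on independence of the entries.

Joyner and Smilansky \cite{JS} considered tournaments, including regular ones, where all row sums vanish and the entries are globally dependent. They ran a walk that reverses directed triangles and expanded the Chebyshev traces in non-backtracking cycles. For polynomial test functions and $C^2$ observables this gave the rate $N^{-1}$ for unconstrained tournaments and $N^{-1/2}$ for regular ones. They left open whether the second rate can be improved to $N^{-1}$. We know of no later improvement, and of no central limit theorem for non-polynomial statistics of regular tournaments.

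Here we prove the rate $N^{-1}$ in both ensembles, for general smooth test functions and for observables that are merely Lipschitz or indicators of convex sets. We also prove a lower bound of the same order.

Our walk for regular tournaments exchanges two directed paths joining the same pair of vertices. It is a version of the trades used to sample binary matrices with fixed margins (see \cite{CK}). Resampling two rows at once was used for regular digraphs by Cook \cite{Cook}, and switchings were combined with resolvents for regular graphs in \cite{BKY,He}. What we add is a weighting of the moves under which the drift of the matrix is exactly linear, together with estimates that follow the resolvent to precision $N^{-1}$.

Section \ref{s:main} states the results and the form of Stein's method that we need. Section \ref{s:tools} collects resolvent tools. Sections \ref{s:ITE} and \ref{s:RITE} analyse the two walks, the first being a simple model for the second. Section \ref{s:proof} deduces the upper bounds and Section \ref{s:lower} proves the lower bound. Section \ref{s:conc} lists what remains open, and the appendices contain the Stein argument and two auxiliary estimates.

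\section{Main results}\label{s:main}

\subsection{Definitions and results}

A tournament on $N$ vertices is encoded by the antisymmetric matrix $X=(x_{pq})$ with $x_{pq}=1$ if the edge is directed from $p$ to $q$, and $x_{pq}=-1$ if it is directed from $q$ to $p$. It is \emph{regular} if $X\one=0$, where $\one$ is the all-ones vector. This forces $N$ to be odd. McKay \cite{McK} showed that the proportion of tournaments that are regular is
\begin{equation}\label{McKay}
(1+o(1))\,(N/e)^{1/2}\big(2/(\pi N)\big)^{(N-1)/2}.
\end{equation}

\begin{definition}[\cite{JS}]
The \emph{imaginary tournament ensemble} (ITE) is the law of $H=iX$ for a uniformly random tournament. The \emph{regular imaginary tournament ensemble} (RITE) is its law for a uniformly random regular tournament.
\end{definition}

Put $W=H/\sqrt N$. For $f:\R\to\R$ let
\[
Y_f=\Tr f(W)-\E\Tr f(W),\qquad c_j(f)=\frac2\pi\int_0^\pi f(2\cos\theta)\cos j\theta\,d\theta .
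\]
We call $f$ \emph{admissible} if it grows at most polynomially and belongs to $C^{r_0}(\R)$. Here $r_0$ is an absolute constant fixed by the proof, which we do not optimise. Given admissible $f_1,\dots,f_\ell$, let $Y=(Y_{f_1},\dots,Y_{f_\ell})$ and let $Z$ be the centred Gaussian vector with covariance
\begin{equation}\label{Sigma}
\Sigma_{ij}=\sum_{n\ge2}n\,c_{2n}(f_i)\,c_{2n}(f_j).
\end{equation}
The convex and Wasserstein distances are
\[
d_c(Y,Z)=\sup_{B\text{ convex}}|\P(Y\in B)-\P(Z\in B)|,\qquad
d_W(Y,Z)=\sup_{\phi\ 1\text{-Lipschitz}}|\E\phi(Y)-\E\phi(Z)|.
\]
For $\ell=1$, $d_c$ is within a factor two of the Kolmogorov distance.

\begin{theorem}[Convergence for the ITE]\label{t:ITE}
Let $f_1,\dots,f_\ell$ be admissible, with $\Sigma$ positive definite. There is $C=C(f_1,\dots,f_\ell)$ such that in the ITE
\[
d_c(Y,Z)+d_W(Y,Z)\le C/N .
\]
\end{theorem}

\begin{theorem}[Convergence for the RITE]\label{t:RITE}
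Under the same hypotheses, in the RITE, for all odd $N$,
\[
d_c(Y,Z)+d_W(Y,Z)\le C/N .
\]
\end{theorem}

Write $Y_n$ for $Y_f$ with $f(x)=T_{2n}(x/2)$, where $T_j$ is the Chebyshev polynomial of the first kind. The vector studied in \cite{JS} is $(Y_2,\dots,Y_k)$, for which $\Sigma=\mathrm{diag}(2,\dots,k)$. Theorem \ref{t:RITE} therefore replaces their bound
$O(N^{-1/2})\|\phi\|+O(N^{-1})(\|\nabla\phi\|+\|\nabla^2\phi\|)$ by $O(N^{-1})\|\nabla\phi\|$.

\begin{theorem}[Optimality]\label{t:lower}
In both ensembles $\E Y_2^3=32/N+o(1/N)$. Moreover there is $c>0$ such that, for all large $N$ and every Gaussian variable $Z'$, of any mean and variance,
\[
d_c(Y_2,Z')\ge c/N\qquad\text{and}\qquad d_W(Y_2,Z')\ge c/N .
\]
\end{theorem}

Thus for each fixed $k\ge2$ the distance of $(Y_2,\dots,Y_k)$ from its limit is of exact order $N^{-1}$, and no change of centring or scaling improves it.

\subsection{Outline of ideas and methods}

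Consider a reversible walk on a finite probability space, with rates $q(X,X')$. Write $\delta F=F(X')-F(X)$ and
\[
\L F=\sum_{X'}q(X,X')\,\delta F,\qquad \Gamma(F,\hat F)=\frac12\sum_{X'}q(X,X')\,\delta F\,\delta\hat F ,
\]
so that $\E[\hat F\L F]=-\E\Gamma(F,\hat F)$. We look for an observable $U$ whose drift is nearly $-Y$, and apply the following result.

\begin{theorem}\label{t:Stein}
Let $Y,U$ be $\R^\ell$-valued, and let $Z$ be centred Gaussian with positive definite covariance $\Sigma$. Suppose that, for some $M$ and $N\ge2$,
\begin{enumerate}
\item[(a)] $\|\L U+Y\|_{L^2}\le M/N$;
\item[(b)] $\|\Gamma(U_i,Y_j)-\Sigma_{ij}\|_{L^2}\le M/N$ for all $i,j$;
\item[(c)] $V:=N^{-2}\sum_{X'}q(X,X')(1+N|\delta U|+N|\delta Y|)^6$ satisfies $\E(V-M)_+\le M/N$.
\end{enumerate}
Then $d_c(Y,Z)+d_W(Y,Z)\le C(\ell,\Sigma,M)/N$.
\end{theorem}

The proof, in Appendix \ref{a:Stein}, combines known devices: an auxiliary observable as in \cite{Dob}, the use of exchangeability to reach a fourth-order error term \cite{FK}, G\"otze's smoothing and recursion \cite{Got}, and an $L^2$ bound on the Hessian as in \cite{SY}.

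In both walks a move perturbs $W$ by a matrix of rank two, so its effect on $\log\det(W-z)$ is explicit. We compute the drift and diffusion of this observable up to errors of order $N^{-1}$, and then integrate over $z$. The loss in \cite{JS} arises because the number of directed triangles through an edge fluctuates by a relative amount $N^{-1/2}$. In our walk the rate of a move is inversely proportional to the number of available paths. The move preserves that number, so reversibility is kept and the corresponding term disappears.

\section{Resolvent tools}\label{s:tools}

Throughout, $N$ is large. Put $K=X/\sqrt N$, so that $W=iK$, and $A=K^TK=W^2$. For non-real $z$ in a fixed bounded set, let
\[
G=(W-z)^{-1},\quad g=N^{-1}\Tr G,\quad \lambda_r=G_{rr}-g,\quad J=i(G-G^T),\quad \Psi=\Tr\log(W-z),
\]
with the principal logarithm. Thus $\Tr G=-\partial_z\Psi$. Let $m$ be the root of $1+zm+m^2=0$ with $\Im m\,\Im z>0$. A hat denotes evaluation at a second point $\hat z$, and
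\[
t=m\hat m,\qquad \eta=\min(1,|\Im z|,|\Im\hat z|).
\]
Recall that $|m|^2\le(1+\eta)^{-1}$. Products of vectors are bilinear: $\zeta\cdot\zeta'=\zeta^T\zeta'$ and $G_{\zeta\zeta'}=\zeta^TG\zeta'$.

We write $\xi=\O(\theta)$ if there is an absolute constant $b$ such that
\[
\|\xi\|_{L^k}\le C_k\,\eta^{-b}\,\theta\quad\text{for every }k,
\]
uniformly in $N$, in the spectral parameters and in all vertex labels. Such bounds can be multiplied (H\"older), averaged (Minkowski) and differentiated in $z$ (Cauchy). Every quantity below is at most a fixed power of $N/\eta$, so in proving them we may assume $\eta\ge N^{-1/4}$.

\begin{lemma}\label{l:norm}
There is $C_0>2$ such that $\P(\|W\|>C_0)\le e^{-N}$ in both ensembles. In particular $\|K\|=\O(1)$.
\end{lemma}

This is proved in Appendix \ref{a:aux}. We also use the moment form of the Efron--Stein inequality \cite{BBLM}. If $F$ is a function of independent uniform signs and $\delta_jF$ is its change when the $j$th sign is flipped, then for $k\ge2$
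\begin{equation}\label{ES}
\|F-\E F\|_{L^k}\le C_k\Big\|\Big(\sum_j|\delta_jF|^2\Big)^{1/2}\Big\|_{L^k}.
\end{equation}

Since $G(z)^T=-G(-z)$, the function $g$ is odd, and $J=i(G(z)+G(-z))$ commutes with $K$. For a real unit vector $w$ put $v=Kw$ and $\gamma=G_{ww}$. From $WG=1+zG$ and $w\cdot v=0$ we get
\begin{equation}\label{ids}
G_{vw}=-G_{wv}=i(1+z\gamma),\qquad G_{vv}=z+z^2\gamma,\qquad v\cdot Jw=-2(1+z\gamma).
\end{equation}
In particular $(JK^T)_{rr}=-2(1+zG_{rr})$.

Both walks have the following form. There is a set of \emph{pivots}, and $\av{\cdot}$ denotes the average over it. Each pivot carries a real unit vector $w$. A move at that pivot reverses at most four edges, and acts by
\[
K\mapsto K-\kappa w^T+w\kappa^T,\qquad \kappa\perp w,\quad |\kappa|\le4N^{-1/2}.
\]
With $\Sm$ a weighted sum over the moves at the pivot,
\begin{equation}\label{gen}
\L F=\tfrac N4\av{\Sm\,\delta F},\qquad \Gamma(F,\hat F)=\tfrac N8\av{\Sm\,\delta F\,\delta\hat F}.
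\end{equation}
In both cases $\Sm\kappa=v$, and $\Sm\xi=\O(N\theta)$ whenever $\xi=\O(\theta)$ uniformly over the labels of the moves. We put $\Cv=\Sm\,\kappa\kappa^T$.

The determinant of $W-z$ is multiplied in a move by $(1-iG_{w\kappa})(1+iG_{\kappa w})-\gamma G_{\kappa\kappa}$. Hence
\begin{equation}\label{u}
\delta\Psi=\log(1+u),\qquad u=\kappa\cdot Jw-\gamma G_{\kappa\kappa}+G_{w\kappa}G_{\kappa w}.
\end{equation}
The branch is the principal one, because $|u|\le1/2$ along the whole perturbation when $\eta\ge N^{-1/4}$. By \eqref{ids},
\begin{equation}\label{Su}
\Sm u=-2(1+z\gamma)-\gamma\Tr(G\Cv)+w^TG\,\Cv\,Gw .
\end{equation}
Call a random variable \emph{tame} if it equals a fixed polynomial in $z,z^{-1},g,\partial_zg$, plus $\O(N^{-1})$.

\begin{lemma}\label{l:close}
Suppose that $u=\O(N^{-1})$ and that
\begin{equation}\label{H1}
N\av{\Sm u}+2N(1+zg+g^2)\quad\text{is tame.}
\end{equation}
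Then $g=m+\O(N^{-1})$ and
\begin{equation}\label{JJ}
N^{-1}\Tr J^T\hat J=4t^2/(1-t^2)+\O(N^{-1}).
\end{equation}
If in addition
\begin{equation}\label{H2}
N\av{\Sm u\hat u}=8t^4/(1-t^2)+\O(N^{-1}),
\end{equation}
then $\L\Psi=-\frac12(z+2m)(\Tr G-\E\Tr G)+\O(N^{-1})$ and $\Gamma(\Psi,\hat\Psi)=t^4/(1-t^2)+\O(N^{-1})$.
\end{lemma}

\begin{proof}
We have $\delta\Psi=u-u^2/2+\O(N^{-3})$. So $\Pi=N(1+zg+g^2)$ satisfies $\Pi=-2\L\Psi+\O(1)$. Differentiating in $z$ gives $\delta\Tr G=\O(N^{-1})$, and hence $\delta\Pi=\O(N^{-1})$. Therefore
\[
\E|\Pi|^{2k}=2\,\E\Gamma\big(\Psi,\Pi^{k-1}\bar\Pi^k\big)+\E\big[\O(1)|\Pi|^{2k-1}\big]
\le C_k\big(\theta^{2k}+\theta^2\|\Pi\|_{L^{2k}}^{2k-2}+\theta\|\Pi\|_{L^{2k}}^{2k-1}\big),
\]
where $\theta$ is a fixed power of $\eta^{-1}$. Thus $\Pi=\O(1)$. Now $\Pi=N(g-m)(g+z+m)$ and $|\Im(g+z+m)|\ge\eta$, so $g-m=\O(N^{-1})$.

The resolvent identity gives
\[
\frac1N\Tr J^T\hat J=2\,\frac{g-\hat g}{z-\hat z}+2\,\frac{g+\hat g}{z+\hat z}.
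\]
We may replace $g$ by $m$ at a cost $\O(N^{-1})$; if a denominator is smaller than $\eta$, write the quotient as an average of derivatives. Since $z=-m-m^{-1}$, the two quotients become $t/(1-t)$ and $-t/(1+t)$. This proves \eqref{JJ}.

It follows also that tame variables are deterministic up to $\O(N^{-1})$, and that $\Pi=(z+2m)N(g-m)+\O(N^{-1})$. By \eqref{H1} and \eqref{H2}, $\L\Psi+\frac12(z+2m)\Tr G$ is deterministic up to $\O(N^{-1})$. The identity $\E\L\Psi=0$ identifies the constant. The last claim follows from $\delta\Psi\,\delta\hat\Psi=u\hat u+\O(N^{-3})$.
\end{proof}

\section{Imaginary tournament ensemble}\label{s:ITE}

Here we use the edge reversal walk of \cite{JS}. A pivot is a vertex $p$, with $w=e_p$. Reversing the edge $rp$ corresponds to $\kappa=2K_{rp}e_r$, and $\Sm=\frac12\sum_{r\ne p}$. Then $\Sm\kappa=v$ and $\Cv=\frac2N(1-e_pe_p^T)$.

\begin{proposition}\label{p:ITE}
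In the ITE, $G_{pq}-g\delta_{pq}=\O(N^{-1/2})$, $g=m+\O(N^{-1})$, and
\begin{enumerate}
\item $\L\Psi=-\frac12(z+2m)(\Tr G-\E\Tr G)+\O(N^{-1})$ \hfill(drift term)
\item $\Gamma(\Psi,\hat\Psi)=t^4/(1-t^2)+\O(N^{-1})$ \hfill(diffusion term)
\item $\delta\Psi=\O(N^{-1})$ \hfill(remainder term)
\end{enumerate}
\end{proposition}

By Lemma \ref{l:close} it suffices to prove the entrywise bound, $u=\O(N^{-1})$, \eqref{H1} and \eqref{H2}.

\subsection{Remainder and drift terms}

If $G'$ is the resolvent after a move, then
\begin{equation}\label{res}
\delta G=-G\,\delta W\,G+G\,\delta W\,G'\,\delta W\,G .
\end{equation}
So reversing the edge $rs$ changes $G_{pq}$ by at most
\[
CN^{-1/2}\big(|G_{pr}G_{sq}|+|G_{ps}G_{rq}|\big)+CN^{-1}\eta^{-1}\big(|G_{pr}|+|G_{ps}|\big)\big(|G_{rq}|+|G_{sq}|\big).
\]
The squares sum to at most $CN^{-1}\eta^{-6}$, and \eqref{ES} gives $G_{pq}-\E G_{pq}=\O(N^{-1/2})$. The ITE is invariant under conjugation by signed permutations, so $\E G_{pq}=\delta_{pq}\E g$. This proves the entrywise bound. It follows that
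\begin{equation}\label{uITE}
u=2K_{rp}J_{rp}-\tfrac4NG_{pp}G_{rr}+\O(N^{-2})=\O(N^{-1}).
\end{equation}
Equation \eqref{Su} reads $\Sm u=-2(1+zG_{pp}+gG_{pp})+\frac2N(G^2)_{pp}$. Averaging over $p$ gives \eqref{H1}.

\subsection{Diffusion term}

Insert \eqref{uITE} in $N\av{\Sm u\hat u}=\frac12\sum_{p\ne r}u\hat u$. The product of the first terms contributes $\frac2N\Tr J^T\hat J$. The product of the second terms contributes $8t^2+\O(N^{-1})$. For a cross term, write $\hat G_{pp}\hat G_{rr}=\hat g^2+\hat g(\hat\lambda_p+\hat\lambda_r)+\O(N^{-1})$ and use $\sum_pK_{rp}J_{rp}=-2(1+zG_{rr})$:
\[
-\frac4N\sum_{p,r}K_{rp}J_{rp}\hat G_{pp}\hat G_{rr}=8\hat g^2(1+zg)+\frac{16z\hat g}N\sum_r\lambda_r\hat\lambda_r+\O(N^{-1})=-8t^2+\O(N^{-1}).
\]
By \eqref{JJ} the total is $8t^2/(1-t^2)+8t^2-16t^2+\O(N^{-1})$, which is \eqref{H2}. \qed

\section{Regular imaginary tournament ensemble}\label{s:RITE}

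A pivot is now an ordered pair $(p,q)$ of distinct vertices. Put
\[
w=(e_p-e_q)/\sqrt2,\qquad y_r=x_{rp}x_{rq},\qquad a=A_{pq},\qquad D=\{r:y_r=-1\}.
\]
The elements of $D$ are the midpoints of the directed paths of length two between $p$ and $q$. We count the edge $pq$ as one more path, with label $0$. Let $I=D\cup\{0\}$, $d=|I|$, and
\[
b_r=e_r,\quad \eps_r=x_{rp}\quad(r\in D),\qquad b_0=(e_p+e_q)/2,\quad\eps_0=x_{qp}.
\]
Comparing coordinates, and using $\one\cdot v=0$, we find
\begin{equation}\label{trade}
v=\sqrt{2/N}\sum_{r\in I}\eps_rb_r,\qquad\sum_{r\in I}\eps_r=0,\qquad\sigma:=\sum_{r\in I}b_r=\frac{\one-y}2,\qquad d=\frac N2(1-a).
\end{equation}
Let $\F$ record $D$ and all edges not on these paths. Reversing a path affects only the row sums at $p$ and $q$. So, given $\F$, the vector $\eps$ is uniform among sign vectors with sum zero. Moreover
\begin{equation}\label{K0}
K=K_0+vw^T-wv^T,\qquad K_0=(1-ww^T)K(1-ww^T),
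\end{equation}
and $K_0$ is $\F$-measurable.

A move chooses $r,s\in I$ with $\eps_r=1$ and $\eps_s=-1$, and reverses both paths. This reverses a directed cycle of length four, or three if $0\in\{r,s\}$. We set
\[
\kappa=2\sqrt{2/N}\,(b_r-b_s),\qquad \Sm=\frac1d\sum_{r:\,\eps_r=1}\ \sum_{s:\,\eps_s=-1}.
\]
A move preserves $d$, so the walk \eqref{gen} is reversible for the RITE. The sums of $b_r$ over the two sign classes are $\frac12(\sigma\pm\sqrt{N/2}\,v)$. This gives
\begin{equation}\label{C}
\Sm1=\frac d4,\qquad\Sm\kappa=v,\qquad\Cv=\frac4N\sum_{r\in I}b_rb_r^T-\frac4{Nd}\sigma\sigma^T+\frac2dvv^T .
\end{equation}

\begin{proposition}\label{p:RITE}
All the conclusions of Proposition \ref{p:ITE} hold for this walk in the RITE.
\end{proposition}

We again check the hypotheses of Lemma \ref{l:close}. We shall use $G\one=-\one/z$ and two exact averages:
\begin{equation}\label{avg}
\av{ww^T}=\frac{1-\one\one^T/N}{N-1},\qquad
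\av{y_r(Bw)_r(\hat Bw)_r}=-\frac{(BK^T)_{rr}(\hat BK^T)_{rr}}{N-1}.
\end{equation}
The second holds for any matrices $B,\hat B$ that do not depend on the pivot. To see it, sum $\frac12x_{rp}x_{rq}(B_{rp}-B_{rq})(\hat B_{rp}-\hat B_{rq})$ over all $p,q$ and use $\sum_qx_{rq}=0$.

\subsection{A priori bounds and the remainder term}

A bijection between the two sign classes of $I$ specifies $d/2$ moves on disjoint sets of edges. Let $\nabla F$ be the maximum, over such bijections, of $(\sum_j|\delta_jF|^2)^{1/2}$, where $j$ runs over these moves. Let $X^{pq}$ be $X$ with the labels $p$ and $q$ exchanged.

\begin{lemma}\label{l:swap}
For every function $F$ and every $k\ge2$, $\|F(X)-F(X^{pq})\|_{L^k}\le C_k\|\nabla F\|_{L^k}$.
\end{lemma}

\begin{proof}
Choose the bijection uniformly at random. Condition on $\F$ and on the resulting partition of $I$ into unordered pairs. The orientations of the pairs are then independent uniform signs. Passing to $X^{pq}$ flips all of them, so $F(X)$ and $F(X^{pq})$ have the same conditional law. Apply \eqref{ES} to each.
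\end{proof}

\begin{lemma}\label{l:entry}
For $p\neq q$, the variables $G_{pq}$, $\lambda_p$ and $a$ are $\O(N^{-1/2})$. Also $G_{\sigma w}$, $G_{w\sigma}$ and $N/d$ are $\O(1)$.
\end{lemma}

\begin{proof}
The vectors $\kappa_j$ belonging to one bijection are orthogonal and have length at most $4N^{-1/2}$. By \eqref{res}, for $\F$-measurable vectors $\zeta,\zeta'$,
\begin{equation}\label{grad}
\nabla G_{\zeta\zeta'}\le C\eta^{-3}N^{-1/2}|\zeta||\zeta'|,\qquad\text{and similarly}\qquad\nabla A_{\zeta\zeta'}\le C(1+\|K\|)N^{-1/2}|\zeta||\zeta'|.
\end{equation}
Lemma \ref{l:swap} shows that $G_{pp}-G_{qq}$, $G_{rp}-G_{rq}$ and $A_{rp}-A_{rq}$ are $\O(N^{-1/2})$ for $r\ne p,q$. Average over $q$, using $\sum_{q\ne r}G_{rq}=-z^{-1}-G_{rr}$ and $\sum_{q\ne r}A_{rq}=-A_{rr}$. This gives the first claim.

Exchanging $p$ and $q$ changes the sign of $G_{\sigma w}$ and $G_{w\sigma}$, and $|\sigma|\le\sqrt N$, so these are $\O(1)$. Finally $N/d\le N$ always, and $N/d\le4$ outside the event $|a|>1/2$, whose probability decays faster than any power of $N$.
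\end{proof}

Consequently $G_{wb_r}$ and $G_{b_rw}$ are $\O(N^{-1/2})$, also for $r=0$. Hence $u=\O(N^{-1})$. The bound on $N/d$ gives the property of $\Sm$ stated after \eqref{gen}.

For a pivot-dependent variable $\xi$, and $c=\O(1)$ not depending on the pivot, write
\[
\xi\approx c\qquad\text{if}\qquad\xi-c=\O(N^{-1/2})\quad\text{and}\quad\av\xi-c=\O(N^{-1}).
\]
This relation is preserved by sums and products. Lemma \ref{l:entry}, \eqref{avg} and $N/d=2+2a+a^2N/d$ give
\begin{equation}\label{approx}
\gamma\approx g,\quad(G^2)_{ww}\approx\partial_zg,\quad G_{pq}\approx0,\quad a\approx0,\quad d/N\approx\tfrac12,\quad N/d\approx2 .
\end{equation}
One more quantity is needed. It comes from the constraint $\sum\eps_r=0$.

\begin{lemma}\label{l:ygy}
$N^{-1}G_{yy}\approx g$. Hence $N^{-1}G_{\sigma\sigma}\approx(g-z^{-1})/4$.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $4G_{\sigma\sigma}=-N/z+2Na/z+G_{yy}$.

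\emph{The average.} Summing $y_ry_s$ over all $p,q$ gives $N^2A_{rs}^2$, and the terms $p=q$ contribute $\O(1)$ to the average. Thus
\[
\av{G_{yy}}=\Tr G+\frac N{N-1}\Theta+\O(1),\qquad\Theta=\sum_{r\ne s}A_{rs}^2G_{rs}.
\]
We show that $\Theta=\O(1)$. Let $\circ$ denote the entrywise product, let $B^{\rm off}$ be the off-diagonal part of $B$, and put $M=(A\circ G)^{\rm off}$. By \eqref{avg}, $\Theta=\Tr K^TMK=(N-1)\av{M_{vv}}$. So it suffices to prove $M_{vv}=\O(N^{-1})$ for a fixed pivot.

Define $A_0,G_0,M_0$ from $K_0$ in the same way. Then
\[
M-M_0=(A-A_0)\circ G^{\rm off}+A_0^{\rm off}\circ(G-G_0),
\]
and $A-A_0$, $G-G_0$ have rank at most four and norm $\O(1)$. Since $|v_r|^2\le2/N$, any matrix $B$ and vectors $\zeta,\zeta'$ satisfy
\[
\big|v^T(\zeta\zeta'^T\circ B)v\big|\le\tfrac2N|\zeta||\zeta'|\|B\|,\qquad\|\zeta\zeta'^T\circ B\|_\HS\le|\zeta||\zeta'|\|B\|.
\]
Hence $(M-M_0)_{vv}=\O(N^{-1})$ and $\|M-M_0\|_\HS=\O(1)$. Lemma \ref{l:entry} gives $\|M\|_\HS=\O(1)$, so $\|M_0\|_\HS=\O(1)$. Finally
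\[
(M_0)_{vv}=\frac2N\sum_{r,s\in I}\eps_r\eps_s\,b_r^TM_0b_s .
\]
The coefficients are $\F$-measurable, and the only diagonal term is $r=s=0$. Lemma \ref{l:slice} in Appendix \ref{a:aux} bounds this by $\O(N^{-1})$.

\emph{The pointwise bound.} Apply Lemma \ref{l:swap} at a pivot $(p,p')$, $p'\ne q$, to $F=G_{yy}$, where $y$ still belongs to $(p,q)$. Each move changes at most four coordinates of $y$. Each coordinate is changed by at most two moves of a bijection. Moreover
\[
\delta_jF=y^T(\delta_jG)y+(\delta_jy)^TGy+y^TG\,\delta_jy+O(\eta^{-2}).
\]
With \eqref{grad} this gives $\nabla F\le C\eta^{-3}\sqrt N$. So changing one vertex of the pivot changes $G_{yy}$ by $\O(\sqrt N)$. Therefore $G_{yy}=\av{G_{yy}}+\O(\sqrt N)$.
\end{proof}

\subsection{Drift term}

Let $\Lambda=\mathrm{diag}(\lambda_r)$. By \eqref{ids}, \eqref{trade} and \eqref{C},
\begin{equation}\label{TrGC}
\Tr(G\Cv)=2g|v|^2+2\Lambda_{vv}+\frac{G_{pq}+G_{qp}}N-\frac{4G_{\sigma\sigma}}{Nd}+\frac2d(z+z^2\gamma).
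\end{equation}
Multiply by $N\gamma$ and average. The last three terms are then tame, by \eqref{approx} and Lemma \ref{l:ygy}.

For the first term, $|v|^2=1-N^{-1}-a$, and direct summation gives
\[
\av\gamma=g+\frac{g+z^{-1}}{N-1},\qquad\av{\gamma a}=-\frac{\Tr GA}{N(N-1)}=-\frac{z+z^2g}{N-1}.
\]
Hence $N\av{1+z\gamma+g\gamma|v|^2}-N(1+zg+g^2)$ is tame.

For the second term put $B=K^T\Lambda K$, so that $\Lambda_{vv}=B_{ww}$. We have
\begin{equation}\label{B}
B=B^T,\quad B\one=0,\quad B_{pp}=-\lambda_p/N=\O(N^{-3/2}),\quad\Tr B=0,\quad\|B\|_\HS=\O(1).
\end{equation}
In particular $\av{B_{ww}}=0$. Expanding $\gamma-g$ and $B_{ww}$ in entries,
\[
\av{\gamma B_{ww}}=\av{(\gamma-g)B_{ww}}=\av{G_{pq}B_{pq}}-\av{\lambda_pB_{pq}}+\O(N^{-2}).
\]
Both averages on the right are $\O(N^{-2})$. For the second use $\sum_{q\ne p}B_{pq}=-B_{pp}$. For the first use
\[
\Tr GB=\sum_r\lambda_r(z+z^2G_{rr})=z^2\sum_r\lambda_r^2=\O(1).
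\]

It remains to treat the last term of \eqref{Su}. The indicator of $D$ is $(1-y_r)/2$ for $r\neq p,q$, and $e_pe_p^T+e_qe_q^T=ww^T+2b_0b_0^T$. So Lemma \ref{l:entry} gives
\[
Nw^TG\,\Cv\,Gw=2(G^2)_{ww}-2\gamma^2-2\sum_ry_rG_{wr}G_{rw}+\frac{2N}d(1+z\gamma)^2+\O(N^{-1}).
\]
By \eqref{avg} and \eqref{ids}, the sum over $r$ has average
\[
-\frac1{N-1}\sum_r(1+zG_{rr})^2=-(1+zg)^2+\O(N^{-1}).
\]
The other terms have tame averages by \eqref{approx}. This proves \eqref{H1}. From now on we may use $g=m+\O(N^{-1})$ and \eqref{JJ}.

\subsection{Diffusion term}

Put $\alpha=Jw$. Its coordinates are $\O(N^{-1/2})$, and $\sigma\cdot\alpha=\O(1)$. Let $u_0=\kappa\cdot\alpha-16g\gamma/N$. For $r,s\in D$,
\[
u=u_0-\frac{8\gamma}N\rho_{rs}+\O(N^{-2}),\qquad\rho_{rs}=\lambda_r+\lambda_s-G_{rs}-G_{sr}=\O(N^{-1/2}).
\]
The moves with $0\in\{r,s\}$ have total weight $1/2$ in $\Sm$, and $u,u_0=\O(N^{-1})$ for them. Let $\Sm_D$ be the sum over the other moves. Then
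\begin{equation}\label{split}
N\Sm u\hat u=N\Sm u_0\hat u_0-8\gamma\,\Sm_D\rho\hat u_0-8\hat\gamma\,\Sm_D\hat\rho u_0+\O(N^{-1}).
\end{equation}

\emph{The main term.} By \eqref{C},
\begin{align*}
N\Sm u_0\hat u_0={}&2\alpha\cdot\hat\alpha-2\sum_ry_r\alpha_r\hat\alpha_r+\frac{2N}d(v\cdot\alpha)(v\cdot\hat\alpha)\\
&-16\big(g\gamma\,v\cdot\hat\alpha+\hat g\hat\gamma\,v\cdot\alpha\big)+\frac{64d}Ng\hat g\gamma\hat\gamma+\O(N^{-1}).
\end{align*}
Here $v\cdot\alpha=-2(1+z\gamma)\approx2m^2$. Use \eqref{avg} and $J\one=0$ for the first two terms, and \eqref{approx} for the others. Up to $\O(N^{-1})$ the five averages are
\[
\frac{8t^2}{1-t^2},\qquad8t^2,\qquad16t^2,\qquad-64t^2,\qquad32t^2 .
\]
Their sum is $8t^4/(1-t^2)$.

\emph{The cross terms.} Let $D_\pm=\{r\in D:\eps_r=\pm1\}$ and $\beta_r=2\sqrt{2N}\,\hat\alpha_r=\O(1)$. Then
\[
\gamma\,\Sm_D\rho\hat u_0=\frac\gamma{Nd}\,\Xi,\qquad\Xi=\sum_{r\in D_+}\sum_{s\in D_-}\rho_{rs}(\beta_r-\beta_s-16\hat g\hat\gamma)=\O(N^{3/2}).
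\]
Replacing $\gamma/d$ by $2g/N$ costs $\O(N^{-1})$. So it suffices to show $\av\Xi=\O(N)$.

The terms of $\Xi$ containing $G_{rs}$ or $G_{sr}$ are bilinear forms of $G$ in vectors of length $\O(\sqrt N)$, so they are $\O(N)$. Put $L_\pm=\sum_{r\in D_\pm}\lambda_r$. Since $|D_\pm|=N/4+\O(\sqrt N)$,
\[
\Xi=\frac N4\sum_{r\in D}\eps_r\lambda_r\beta_r+\O(N)L_++\O(N)L_-+\O(N).
\]
Up to errors $\O(N^{-1/2})$ from the coordinates $p$ and $q$,
\[
L_++L_-=\tfrac N2B_{ww},\qquad L_+-L_-=\sqrt{N/2}\;v\cdot\lambda,\qquad\sum_{r\in D}\eps_r\lambda_r\beta_r=2N\,v^T\Lambda\hat Jw .
\]
By \eqref{B}, $\av{|B_{ww}|^2}=\O(N^{-2})$. By \eqref{avg}, $\av{|v\cdot\lambda|^2}=|K^T\lambda|^2/(N-1)=\O(N^{-1})$. So $\av{|L_\pm|^2}=\O(1)$, and Cauchy--Schwarz handles the terms with $L_\pm$. Finally
\[
\av{v^T\Lambda\hat Jw}=\frac{\Tr\Lambda\hat JK^T}{N-1}=-\frac{2\hat z}{N-1}\sum_r\lambda_r\hat\lambda_r=\O(N^{-1}).
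\]
Thus $\av\Xi=\O(N)$. The other cross term in \eqref{split} is symmetric. This proves \eqref{H2}, and with it Proposition \ref{p:RITE}. \qed

\section{Proof of Theorems \ref{t:ITE} and \ref{t:RITE}}\label{s:proof}

The argument is the same for both ensembles. Multiply each $f_i$ by a smooth cutoff equal to one on $[-C_0,C_0]$. By Lemma \ref{l:norm} and polynomial growth, this changes $Y$ by an exponentially small constant, apart from an event of probability $e^{-N}$ on which the change is polynomially bounded. So we may assume compact support.

The Helffer--Sj\"ostrand formula \cite[Section 2.2]{Dav} gives a complex measure $\mu_f$ on a bounded subset of $\mathbb C\setminus\R$, symmetric under conjugation, such that
\[
f(x)=\int\frac{d\mu_f(z)}{x-z},\qquad\int|\Im z|^{1-r_0}\,d|\mu_f|<\infty .
\]
Choose $r_0$ so large that the finitely many powers of $\eta^{-1}$ occurring in the proof are integrable. Then our $\O$-bounds can be integrated against $\mu_f$. In particular $Y_f=\O(1)$. Define
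\[
U_f=\Tr F_f(W),\qquad F_f(x)=\int\frac{2\log(x-z)}{z+2m}\,d\mu_f(z),
\]
noting that $|z+2m|\ge\eta$. We verify the hypotheses of Theorem \ref{t:Stein} for $U=(U_{f_i})$.

\emph{Condition (a).} Integrating the drift term gives $\L U_f=-Y_f+\O(N^{-1})$.

\emph{Condition (b).} We have $\partial_zm=-m/(z+2m)$, so $2m^{2n}/(z+2m)=-n^{-1}\partial_zm^{2n}$. Expand $t^4/(1-t^2)=\sum_{n\ge2}m^{2n}\hat m^{2n}$ and use $\Tr\hat G=-\partial_{\hat z}\hat\Psi$. The diffusion term gives
\[
\Gamma(U_{f_i},Y_{f_j})=\sum_{n\ge2}\frac1n\Big(\int\partial_zm^{2n}\,d\mu_{f_i}\Big)\Big(\int\partial_zm^{2n}\,d\mu_{f_j}\Big)+\O(N^{-1}).
\]
Logarithmic differentiation of $2\cos\theta-z=m^{-1}(1+me^{i\theta})(1+me^{-i\theta})$ yields
\[
\frac1{2\cos\theta-z}=\frac{\partial_zm}m+\sum_{j\ge1}\frac2j\,\partial_z(-m)^j\cos j\theta .
\]
So $\int\partial_zm^{2n}d\mu_f=n\,c_{2n}(f)$, and the sum above is $\Sigma_{ij}$.

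\emph{Condition (c).} The remainder term gives $V=\O(1)$. It therefore suffices to show $\P(V>M)\le N^{-4}$ for a large constant $M$.

Let $h$ range over the functions $f_i'$ and $F_{f_i}'$. They are Lipschitz, and $h(W)_{pq}=\O(N^{-1/2})$ for $p\ne q$ by the entrywise bound. Recall that
\begin{equation}\label{Lip}
\|h(W)-h(W')\|_\HS\le\mathrm{Lip}(h)\,\|W-W'\|_\HS .
\end{equation}
Hence $\delta Y_{f_i}$ and $\delta U_{f_i}$ equal $\Tr(h(W)\delta W)+O(N^{-1})$ for the corresponding $h$. The total rate of the moves reversing a given edge is $O(1)$. In the RITE this holds on the event that $d\ge N/4$ for every pivot, whose complement has probability $O(N^{-k})$ for all $k$. On this event
\[
V\le C\Big(1+\sum_hT_h^6\Big),\qquad T_h=\Big(N^{-2}\sum_{p\ne q}\big|\sqrt N\,h(W)_{pq}\big|^6\Big)^{1/6}=\O(1).
\]

Fix $h$. The event $\mathcal G$ that $|\sqrt Nh(W)_{pq}|\le N^{1/10}$ for all $p\ne q$ also fails with probability $O(N^{-k})$. Choose $M_0$ so that $\mathcal A=\mathcal G\cap\{T_h\le M_0\}$ has probability at least $1/2$, and let $\mathcal B=\mathcal G\cap\{T_h>M_0+1\}$. If $X\in\mathcal A$ and $X'\in\mathcal B$ differ on $n$ edges, then by \eqref{Lip}
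\[
1\le|T_h(X)-T_h(X')|^6\le N^{-2}(2N^{1/10})^4\,N\|h(W)-h(W')\|_\HS^2\le CN^{-8/5}n .
\]
By the bounded differences inequality, two subsets of $\{\pm1\}^{\binom N2}$ at Hamming distance $n$ have uniform measures with product at most $\exp(-n^2/\binom N2)$. By \eqref{McKay}, a set of regular tournaments is at most $N^N$ times more likely in the RITE than in the ITE. In either ensemble, therefore,
\[
\P(\mathcal A)\,\P(\mathcal B)\le N^{2N}\exp(-cN^{6/5}).
\]
This proves (c), and Theorem \ref{t:Stein} applies. \qed

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

In this section $Y=Y_2$. Since $T_4(x/2)=x^4/2-2x^2+1$ and $\Tr A$ is constant,
\[
Y=\tfrac12\Tr A^2+\text{const}=\frac{\Omega}{2N^2}+\text{const},\qquad\Omega=\sum_{p,q,r,s\text{ distinct}}x_{pq}x_{qr}x_{rs}x_{sp}.
\]
Each four-cycle occurs eight times in $\Omega$. In the ITE, a product of three four-cycles has non-zero mean only if they are the three four-cycles of a $K_{2,3}$ or of a $K_4$. In the first case the product is $1$. There are $N^5/12+O(N^4)$ copies of $K_{2,3}$, so
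\[
\E Y^3=64N^{-6}\big(6N^5/12+O(N^4)\big)=32/N+O(N^{-2}).
\]
For the RITE we compute the drift and diffusion of $Y$ to one further order.

\subsection{Local variables}

We use \cite[Lemma 5.2]{JS}: in the RITE, a product of $x_e$ over a fixed number $k$ of distinct edges has mean $O(N^{-k/2})$.

Fix at most four distinct vertices, called roots. Take a fixed simple oriented graph on the roots and $n$ inner vertices, in which every inner vertex has degree at least two and is connected to a root. The associated \emph{rooted sum} is $N^{-n/2}\sum\prod_ex_e$, summed over injective labellings of the inner vertices by non-roots. A variable is \emph{local} if it is a fixed polynomial in rooted sums, with bounded deterministic coefficients, plus $\O(N^{-1/2})$. Declaring a further vertex to be a root changes a rooted sum by $N^{-1/2}$ times finitely many rooted sums. So the next lemma shows that locality is unaffected by adding roots and is preserved by products.

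\begin{lemma}\label{l:local}
Rooted sums and $\Omega/N^2$ are $\O(1)$. A local variable has covariance $O(N^{-1/4})$ with $Y$ and with $Y^2$.
\end{lemma}

\begin{proof}
Expand a product of rooted sums and copies of $\Omega/N^2$ according to which labels coincide. Call an edge odd if it then occurs an odd number of times. A pattern of coincidences contributes $O(N^e)$ to the mean, where $e$ is a sum over its vertices. A vertex that receives $c$ summation indices and meets $o$ odd edges adds $1-c/2-o/4$ if it is not a root, and $-c/2-o/4$ if it is. A non-root with $c=1$ has $o\ge2$. So every summand is at most zero, which gives the moment bounds.

Either $e\le-1/4$ or every summand vanishes. Suppose the latter. Call a vertex good if it receives no index from $\Omega$ and meets no odd edge. The roots are good. If an edge of a rooted sum joins a good vertex to a non-root, then it is also an edge of a second rooted sum. The non-root thus receives two indices from rooted sums, so it has $c=2$ and $o=0$, and is good. By connectivity, all vertices of the rooted sums are good, and their product has no odd edge.

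The terms of a product of rooted sums that have no odd edge are deterministic. We have shown that the remaining terms, multiplied by any fixed power of $\Omega/N^2$, have total mean $O(N^{-1/4})$. The claim follows.
\end{proof}

Put $Q=(A-2)K$ and $h=Qw$, with the notation of Section \ref{s:RITE}. Let $\mathcal E$ denote any deterministic number plus an average of local variables over the labels of the roots.

\begin{lemma}\label{l:list}
For distinct roots $p,q,r$ the following are local:
\[
\sqrt Na,\quad\sqrt NQ_{rp},\quad\sqrt N\big((A^2)_{pp}-2\big),\quad\sqrt N(A^2)_{pq},\quad\sqrt N\Big(\frac{A_{yy}}N-1\Big),\quad y\cdot h,\quad\sum_{s\in D_\pm\setminus\{r\}}A_{rs}.
\]
Hence so is $\sqrt N\,v\cdot h=\sqrt N(A^2-2A)_{ww}$. Also $\sum_{r\ne s}A_{rs}^3=\mathcal E$.
\end{lemma}

\begin{proof}
The first is a rooted sum. Let $P^{(j)}_{pq}$ be the sum of $\prod x_e$ over self-avoiding paths of length $j$ from $p$ to $q$, and let $P^{(4)}_{pp}$ be the corresponding sum over four-cycles. Sorting walks by their coincidences, and using that $X^3$ has zero diagonal,
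\[
N^{3/2}Q_{rp}=-P^{(3)}_{rp}-3x_{rp},\quad(X^4)_{pp}=P^{(4)}_{pp}+2N^2+O(N),\quad(X^4)_{pq}=P^{(4)}_{pq}-3N(X^2)_{pq}+O(N).
\]
This handles the next three.

Next, $A_{yy}=N+O(1)+N^{-1}\sum_{r\ne s}\sum_ky_ry_sx_{kr}x_{ks}$. The terms with $k\notin\{p,q\}$ give $\sqrt N$ times a rooted sum. The others total $O(1)$, because row sums vanish.

For $y\cdot h$ it suffices to consider $N^{-3/2}\sum_ry_rP^{(3)}_{rp}$. Paths avoiding $q$ give a rooted sum. Paths $(r,k,q,p)$ give $N^{-1/2}$ times a rooted sum. Paths $(r,q,k,p)$ give $O(N^{-1/2})$, because $\sum_rx_{rp}=0$.

The indicator of $s\in D_\pm$ is $\frac14(1\pm x_{sp})(1\mp x_{sq})$ for $s\ne p,q$. Sum over $s\notin\{p,q,r\}$ and write $A_{rs}=N^{-1}\sum_kx_{kr}x_{ks}$. Up to $\O(N^{-1/2})$, the sum of $A_{rs}$ is $-1$, the sum of $x_{sp}A_{rs}$ is a rooted sum minus $x_{pr}$, and the sum of $y_sA_{rs}$ is a rooted sum.

Finally, in $\sum_{r\ne s}(\sum_kx_{kr}x_{ks})^3$ the terms with a repeated $k$ give a multiple of $\sum_{r\ne s}A_{rs}$, which is constant. The rest, divided by $N^3$, is the average over $r$ of a rooted sum for $K_{2,3}$.
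\end{proof}

\subsection{The third moment in the RITE}

By \eqref{K0}, $\Tr A^2=\Tr A_0^2+4(A_0)_{vv}+2|v|^4$, where $A_0=K_0^TK_0$. As quadratic forms on $w^\perp$, $A_0=A-vv^T$. A move sends $v$ to $v-\kappa$ and preserves $|v|$, so $2\kappa\cdot v=|\kappa|^2$. Therefore
\begin{equation}\label{dY}
\delta Y=-4A_{\kappa v}+2A_{\kappa\kappa}+2|\kappa|^2|v|^2-\tfrac12|\kappa|^4 .
\end{equation}

\emph{Drift.} We have $\Sm|\kappa|^2=2|v|^2$, $\Sm|\kappa|^4=(64d-56)/N^2$ and $A_{\sigma\sigma}=A_{yy}/4$. Also $\sum_{r\in I}A_{b_rb_r}=(d-\frac12)(1-\frac1N)+\frac a2$. So \eqref{C} gives
\[
\Sm\,\delta Y=-4(A^2)_{ww}+\pi(a)+\frac{\xi}{N(1-a)},\qquad\xi=8(A^2)_{ww}-\frac{4A_{yy}}N ,
\]
where $\pi$ is a quadratic polynomial with bounded deterministic coefficients. The average $\av a$ is constant. Up to constants,
\[
\av{(A^2)_{ww}}=N\av{a^2}=\frac{2Y}{N-1},\qquad\av{A_{yy}}=\frac N{N-1}\sum_{r\ne s}A_{rs}^3 .
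\]
By Lemma \ref{l:list}, $\sqrt N(\xi-12)$ is local, and hence so is $N\big(\xi/(1-a)-\xi-12a\big)$. It follows that
\begin{equation}\label{LY}
\L Y=-\big(2+O(N^{-1})\big)Y+\mathcal E/N ,
\end{equation}
with a deterministic coefficient of $Y$.

\emph{Diffusion.} For $r,s\in D$, equation \eqref{dY} becomes
\[
\delta Y=-4\kappa\cdot h-\frac{32}N(A_{rs}+a)-\frac{192}{N^2}.
\]
If $0\in\{r,s\}$, then $|\kappa|^2=12/N$ and $\delta Y=-4\kappa\cdot h+\O(N^{-3/2})$. Since $\kappa\cdot h=\O(N^{-1})$ and $\Sm\kappa\cdot h=v\cdot h=\O(N^{-1/2})$,
\[
N^2\Sm(\delta Y)^2=16N^2\Cv_{hh}+256N\,\Sm_D(\kappa\cdot h)(A_{rs}+a)+1024\,\Sm_D(A_{rs}+a)^2+\O(N^{-1/2}).
\]
The second and third terms are averages of local variables. This follows from Lemma \ref{l:list}, from $N/d=2+\O(N^{-1/2})$, and from
\begin{align*}
N\Sm_D(\kappa\cdot h)A_{rs}&=\frac{2\sqrt2}d\sum_{r\in D}\eps_r\sqrt Nh_r\sum_{s\in D_{-\eps_r}}A_{rs},\\
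N\Sm_D(\kappa\cdot h)a&=Na\,v\cdot h+\O(N^{-1/2}).
\end{align*}
For the first term, note that $h_p=h_q$ and $\sigma\cdot h=-\frac12y\cdot h$. Thus
\[
16N^2\Cv_{hh}=32N\sum_r(1-y_r)h_r^2-\frac{16N}d(y\cdot h)^2+\frac{32N^2}d(v\cdot h)^2 .
\]
The last two terms are local. By \eqref{avg} the first has average
\[
\frac{32N}{N-1}\Big(\Tr A(A-2)^2+\sum_r\big((A^2-2A)_{rr}\big)^2\Big),
\]
and the sum over $r$ is of the form $\mathcal E$. From $2T_6(x/2)=x^6-6x^4+9x^2-2$ we get $\Tr A(A-2)^2=2Y_3+4Y+\text{const}$. Hence
\begin{equation}\label{GY}
\Gamma(Y,Y)=\frac{16Y+8Y_3}{N-1}+\frac{\mathcal E}N .
\end{equation}

Reversibility gives $\E[Y^2\L Y]=-2\E[Y\Gamma(Y,Y)]$. Both sides are covariances, because $\E\L Y=\E Y=0$. By \eqref{LY}, \eqref{GY} and Lemma \ref{l:local},
\[
\big(1+O(N^{-1})\big)\E Y^3=\frac{16\,\E Y^2+8\,\E YY_3}{N-1}+O(N^{-5/4}).
\]
Theorem \ref{t:RITE} and $Y,Y_3=\O(1)$ give $\E Y^2\to2$ and $\E YY_3\to0$. So $\E Y^3=32/N+o(1/N)$.

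\subsection{From the third moment to the distance}

Let $Z\sim\mathcal N(0,2)$. In both ensembles,
\begin{equation}\label{weight}
|\E\phi(Y)-\E\phi(Z)|\le C/N\qquad\text{whenever }|\phi^{(j)}(x)|\le(1+|x|)^4\text{ for }0\le j\le4 .
\end{equation}
Indeed, after rescaling, use \eqref{Stein} with the function $\psi$ of Appendix \ref{a:Stein} for $\tau=0$. Its first four derivatives are at most $C(1+|x|)^4$, and all the estimates of Section \ref{s:proof} that enter hold in every $L^k$.

Suppose that along a subsequence $Y$ is within $o(1/N)$ of $Z_N\sim\mathcal N(\mu_N,s_N^2)$, in either distance. By the upper bounds, $\mu_N$ and $s_N^2-2$ are $O(1/N)$. So \eqref{weight} also holds with $Z_N$ in place of $Z$.

Let $\chi$ be a smooth cutoff equal to one on $[-1,1]$, and let $j\in\{1,3\}$. For fixed $R\ge1$, the means of $x^j\chi(x/R)$ under $Y$ and $Z_N$ differ by $o(1/N)$. By \eqref{weight}, those of $x^j(1-\chi(x/R))$ differ by at most $C/(RN)$. Letting $R\to\infty$ gives $\E Y^j-\E Z_N^j=o(1/N)$. The case $j=1$ gives $\mu_N=o(1/N)$. The case $j=3$ then gives $\E Y^3=o(1/N)$, a contradiction. \qed

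\section{Conclusions}\label{s:conc}

The regularity constraint does not slow the convergence of smooth linear statistics. The optimal rate is $N^{-1}$ in both ensembles, and the third moment of $Y_2$ has the same leading term in each. In a regular tournament the number of directed four-cycles is an affine function of $\Tr X^4$. So this count obeys a Berry--Esseen theorem with rate exactly $N^{-1}$.

Three questions are not settled here. We have not tracked the powers of $\eta$, so we do not know the least smoothness that gives the rate $N^{-1}$; for Wigner matrices $C^5$ suffices for $N^{-1+\epsilon}$ \cite{BH}. Our lower bound concerns $Y_2$ and vectors containing it, and a first Edgeworth correction for general $f$ would be of interest. Finally, the moves of Section \ref{s:RITE} preserve any score sequence, but our estimates use $X\one=0$ throughout.

\appendix

\section{Proof of Theorem \ref{t:Stein}}\label{a:Stein}

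Multiplying $Y$ and $U$ by $\Sigma^{-1/2}$, we may take $\Sigma$ to be the identity. Put $R=\L U+Y$ and $\tilde R_{ij}=\Gamma(U_i,Y_j)-\delta_{ij}$. For $\psi\in C^4$, reversibility gives
\[
\E[\L U\cdot\nabla\psi(Y)]=-\tfrac12\E\sum_{X'}q\,\delta U\cdot\big(\nabla\psi(Y')-\nabla\psi(Y)\big).
\]
By the trapezoidal rule, the last bracket equals $\frac12(\nabla^2\psi(Y)+\nabla^2\psi(Y'))\delta Y$, with an error at most $C|\delta Y|^3\max_{[Y,Y']}|\nabla^4\psi|$. The two Hessians contribute equally, again by reversibility. Hence
\begin{equation}\label{Stein}
\big|\E[\Delta\psi(Y)-Y\cdot\nabla\psi(Y)]\big|\le\E|R||\nabla\psi(Y)|+\E|\tilde R||\nabla^2\psi(Y)|+C\,\E\sum_{X'}q\,|\delta U||\delta Y|^3\max_{[Y,Y']}|\nabla^4\psi| .
\end{equation}
Given $\phi$ and $\tau\in[0,1/2]$, put
\[
s_t=\sqrt{1-e^{-2t}},\qquad\phi_t(x)=\E\phi(e^{-t}x+s_tZ),\qquad\psi=-\int_\tau^\infty\big(\phi_t-\E\phi(Z)\big)\,dt .
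\]
Then $\Delta\psi-x\cdot\nabla\psi=\phi_\tau-\E\phi(Z)$.

\emph{Wasserstein distance.} If $\phi$ is $1$-Lipschitz, then $|\nabla^j\phi_t|\le Ce^{-jt}s_t^{1-j}$. So $\nabla\psi$ and $\nabla^2\psi$ are bounded, and $|\nabla^4\psi|\le C\tau^{-1/2}$. Since $\E V\le2M$, the right side of \eqref{Stein} is at most $C(N^{-1}+N^{-2}\tau^{-1/2})$. Also $\E|Y|^2=\E Y\cdot R+\sum_i\E\Gamma(U_i,Y_i)$, so $\E|Y|^2\le C$. Hence $|\E\phi_\tau(Y)-\E\phi(Y)|\le C\sqrt\tau$. Take $\tau=N^{-2}$.

\emph{Convex distance.} Write $\varkappa=d_c(Y,Z)$, and let $\phi$ be the indicator of a convex set $B$. We use two known facts. The first is the smoothing inequality (\cite{Got}, \cite[Lemma 2.2]{SY})
\[
\varkappa\le\tfrac43\sup_B|\E\phi_\tau(Y)-\E\phi(Z)|+C\sqrt\tau .
\]
The second is $\P(\dist(Z,\partial B)\le\rho)\le C_\ell\,\rho$ for all convex $B$ \cite{Ball}.

Put $\omega_t(x)=(1+\dist(e^{-t}x,\partial B)/s_t)^{-2}$. For $j\ge1$, $\nabla^j\phi_t(x)$ is $e^{-jt}s_t^{-j}$ times the mean of $\phi(e^{-t}x+s_tZ)$ against Hermite polynomials of $Z$ with mean zero. As $\phi$ is constant on balls that miss $\partial B$, Gaussian tails give
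\[
|\nabla^j\phi_t|\le Ce^{-jt}s_t^{-j}\omega_t .
\]
A neighbourhood of $\partial B$ is the difference of two convex sets. So $\P(\dist(e^{-t}Y,\partial B)\le\rho)\le Ce^t\rho+2\varkappa$, and integrating over $\rho$,
\[
\E\omega_t(Y)^2\le\E\omega_t(Y)\le C(e^ts_t+\varkappa).
\]

Take $\tau=L^2/N^2$ with $L\ge1$ a constant, and $N$ large. Then $|\nabla\psi|\le C$, and by Minkowski's inequality
\[
\|\nabla^2\psi(Y)\|_{L^2}\le C\int_\tau^\infty e^{-2t}s_t^{-2}(e^ts_t+\varkappa)^{1/2}\,dt\le C\big(1+\varkappa^{1/2}\log N\big).
\]
For $t\ge\tau$ we have $s_t\ge1/N$, so $\max_{[Y,Y']}\omega_t\le\omega_t(Y)(1+N|\delta Y|)^2$. By (c), $\E[V\omega_t(Y)]\le M\E\omega_t(Y)+M/N$. The last term of \eqref{Stein} is therefore at most
\[
\frac C{N^2}\int_\tau^\infty e^{-4t}s_t^{-4}\big(e^ts_t+\varkappa+N^{-1}\big)\,dt\le\frac CN+\frac{C\varkappa}{L^2}.
\]
Altogether, with $C$ independent of $L$,
\[
\varkappa\le\frac{CL}N+\frac{C\varkappa^{1/2}\log N}N+\frac{C\varkappa}{L^2}.
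\]
Choose $L^2\ge4C$. The middle term is at most $\varkappa/4+C^2N^{-2}\log^2N$. Hence $\varkappa\le C'/N$. \qed

\section{Two auxiliary estimates}\label{a:aux}

\begin{proof}[Proof of Lemma \ref{l:norm}]
In the ITE, Hoeffding's inequality and a net of the unit sphere give
\[
\P(\|X\|>\theta\sqrt N)\le C^Ne^{-c\theta^2N},
\]
and the same bound holds for principal submatrices. Split the vertices into three nearly equal parts. Then $X$ is a signed sum of six principal submatrices $X_S$, each with $|S^c|\ge N/4$. It suffices to show that the law of $X_S$ in the RITE has density at most $C^N$ with respect to its law in the ITE.

Work in the ITE and condition on $X_S$. List the vertices with $S^c$ first. The $j$th vertex has at least $(j-1)/4$ edges to earlier vertices that do not lie inside $S$. Reveal these sets of edges for $j=N,N-1,\dots,2$. At step $j$ the $j$th row sum becomes known, and it vanishes with conditional probability at most $2(j-1)^{-1/2}$. So
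\[
\P(X\one=0\mid X_S)\le2^N\big((N-1)!\big)^{-1/2}\le C^NN^{-N/2}.
\]
Dividing by \eqref{McKay} gives the density bound.
\end{proof}

\begin{lemma}\label{l:slice}
Let $\eps$ be uniform among the vectors in $\{\pm1\}^d$ with sum zero. For every $d\times d$ matrix $B$,
\[
\Big\|\sum_{r\ne s}B_{rs}\eps_r\eps_s\Big\|_{L^k}\le C_k\|B\|_\HS .
\]
\end{lemma}

\begin{proof}
We may take $B$ real and $k$ even. A product of $n$ distinct coordinates of $\eps$ has mean zero for odd $n$, and mean $\pm\binom{d/2}{n/2}/\binom dn=O(d^{-n/2})$ for even $n$. Expand the $k$th power and sort the terms by their coincidences. Each pattern is a loopless multigraph with $k$ edges.

If the multigraph has $n$ vertices of degree one, the product of signs has mean $O(d^{-n/2})$. Attach the constant vector $\one$ to each such vertex. Every index then occurs in at least two factors, so repeated use of Cauchy--Schwarz bounds the sum of $\prod|B_{rs}|$ by $d^{n/2}\|B\|_\HS^k$. The number of patterns depends only on $k$.
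\end{proof}

\end{document}
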